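# Ordinal Imitative Dynamics in Rock-Paper-Scissors Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the global behavior of the *imitate the better realization* (IBR) dynamics in Rock-Paper-Scissors games. Loginov (2019) conjectured that interior solutions either converge to a rest point, converge to the boundary, or form closed orbits, as they do under the replicator dynamics. We prove the conjecture for the zero-diagonal games he considered. We then allow arbitrary diagonal payoffs and settle it for every game with distinct payoffs. Of the 1680 possible orderings of the payoffs, the conjecture holds in 1662, and an explicit index tells which behavior occurs. The other 18 orderings produce limit cycles. A limit cycle also appears in the standard game once the winning payoff of Rock is raised above the other two.

## 1 Introduction

An agent who sees only one payoff of one other agent has little to go on, and a natural response is to copy that agent if the observed payoff exceeds his or her own. This is the IBR rule. Its mean dynamics depends only on the order of the entries of the payoff matrix, so the long-run outcome should be readable from that order.

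Rock-Paper-Scissors (RPS) games are the first serious test. Under the replicator dynamics they exhibit exactly three behaviors: global convergence to the interior rest point, convergence to the boundary, and closed orbits (Zeeman (1980)). Loginov (2019) conjectured the same trichotomy for the IBR dynamics. He examined nine orderings with a zero diagonal and proved that three of them give closed orbits. For the other six he determined the local stability of the rest point and supported the global claim by simulations. We know of no later proof.

We first prove the conjecture for all games with a constant diagonal and distinct off-diagonal payoffs, and for many with ties (Proposition 5). A constant diagonal is a real restriction here, because adding a constant to a column changes the order of the payoffs. Our main result removes it (Proposition 6). When the nine payoffs are distinct, the trichotomy holds except in three orderings and their images under the symmetries of the problem. In these exceptional games there is a limit cycle. Thus the conjecture is true where it was tested, but fails on an open set of RPS games.

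The IBR rule was first studied by Izquierdo and Izquierdo (2013) in two-strategy games. Imitation based on average payoffs goes back to Hofbauer (1995) and Schlag (1998), and Rieder (2009) also treats it in RPS games. Griffin and Wu (2023) obtain limit cycles in RPS by adding three-player interactions to the replicator equation.

Our tools have classical sources. The reversal of the payoff order, and its use to produce closed orbits, are due to Loginov (2019). Uniqueness of the rest point follows from a monotonicity argument of the kind used by Rosen (1965). Our tests for the absence of cycles combine Dulac's criterion with the comparison of half-orbits familiar from Liénard equations (see Zhang et al. (1992)).

## 2 The IBR dynamics in RPS games and its properties

A unit mass of agents is randomly matched to play a symmetric game with payoffs $\pi_{ij}$. The state $\mathbf x=(x_1,x_2,x_3)=(x,y,z)$ lies in the simplex $\Delta$ and evolves according to

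$$\dot x_i=x_i\sum_{j,k,m}x_jx_kx_m\operatorname{sgn}(\pi_{im}-\pi_{jk}).\tag{IBR}$$

An *RPS game* has the payoff matrix

$$\begin{pmatrix}D_1&L_2&W_3\\ W_1&D_2&L_3\\ L_1&W_2&D_3\end{pmatrix},\qquad W_i>D_i>L_i .$$

### 2.1 Ordinal parameters

From now on $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and all relabelings are cyclic. Let $[a>b]$ equal $1$, $\frac12$ or $0$ according as $a>b$, $a=b$ or $a<b$. The relative position of columns $i$ and $j$ is summarized by

$$\begin{aligned}\epsilon_k&=[D_i>D_j]+[L_j>W_i],\\ \beta_k&=[W_i>W_j]-[L_i>D_j],\\ \gamma_k&=[L_i>L_j]-[D_i>W_j].\end{aligned}\tag{1}$$

Put $\delta_k=\beta_k-\gamma_k$, $\mu_k=\beta_k+\gamma_k$ and $\delta=\delta_1+\delta_2+\delta_3$. The inequalities within the columns give $0\le\epsilon_k\le1$ and $0\le\mu_k\le2$. Define

$$G_k=\frac{1-2\epsilon_kx_ix_j}{x_k}-2\beta_jx_i-2\gamma_ix_j .\tag{2}$$

Comparing rows 1 and 2 entry by entry, the net flow from strategy 1 to strategy 2 is

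$$xy\left[x^2+y^2-z^2+2(1-\epsilon_3)xy-2\beta_2xz-2\gamma_1yz\right]=xyz\,(G_3-2).$$

Hence (IBR) reads $(\dot x,\dot y)=xyz\,F$, where $F=(G_2-G_3,\ G_3-G_1)$.

The interior solutions are the curves on which the form $\omega=G_1dx+G_2dy+G_3dz$ vanishes. For any smooth function $B$ we have $d(B\omega)=\operatorname{div}(BF)\,dx\wedge dy$, and

$$\operatorname{div}F=2\delta+2\sum_k\epsilon_k\frac{x_j-x_i}{x_k}.\tag{3}$$

The *mirror image* of a game is obtained by negating the payoffs and interchanging strategies 2 and 3. Its phase portrait is the reflected portrait with time reversed. With $\bar1=1$, $\bar2=3$, $\bar3=2$, its parameters are $(\epsilon_k',\beta_k',\gamma_k')=(\epsilon_{\bar k},\gamma_{\bar k},\beta_{\bar k})$. A game is *reversible* if, after a relabeling, it has the same parameters as its mirror image:

$$\epsilon_2=\epsilon_3,\qquad\delta_1=\delta_2+\delta_3=0,\qquad\mu_2=\mu_3 .$$

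### 2.2 The interior rest point

**Proposition 1.** *In every RPS game:*

*i) Along any straight chord through the interior of $\Delta$, the value of $\omega$ on the direction vector has a negative derivative and decreases from $+\infty$ to $-\infty$.*

*ii) There is exactly one interior rest point $\mathbf x^*$, and its Jacobian has a positive determinant. Every other interior solution winds around it infinitely often.*

*iii) If the game is reversible, all these solutions are closed orbits.*

*Proof.* For $\boldsymbol\xi\ne0$ put $v_k=\xi_k/x_k$. Then

$$\boldsymbol\xi\cdot DG\,\boldsymbol\xi=-|v|^2+2\sum_kx_ix_jQ_k,\qquad Q_k=\epsilon_kv_k(v_k-v_i-v_j)-\mu_kv_iv_j .$$

We have $Q_k<\frac32|v|^2$. This is clear for $\epsilon_k=0$, and for $\epsilon_k=1$

$$\tfrac32|v|^2-Q_k=\tfrac12(v_i+v_j+v_k)^2+v_i^2+v_j^2+(\mu_k-1)v_iv_j>0 .$$

The intermediate values follow by linearity. Since $\sum x_ix_j\le\frac13$, we get $\boldsymbol\xi\cdot DG\,\boldsymbol\xi<0$.

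Moreover, $G_k\ge 1/(2x_k)-2$ and $\sum x_kG_k$ is bounded. So for any interior $\mathbf c$, the quantity $G\cdot(\mathbf c-\mathbf x)$ tends to $+\infty$ at the boundary. This proves (i), and by Brouwer's theorem $\omega$ has a zero $\mathbf x^*$. Negative definiteness gives its uniqueness and the sign of the determinant.

The angular velocity about $\mathbf x^*$ in the $(x,y)$-plane is a positive multiple of $-G\cdot(\mathbf x-\mathbf x^*)>0$. It is bounded below near $\mathbf x^*$. It is also positive on the open edges, where the motion is $e_1\to e_2\to e_3\to e_1$. The vertices $e_k$ are hyperbolic saddles whose separatrices are the edges, so no interior solution converges to one. This proves (ii).

In a reversible game $\mathbf x^*$ lies on the axis of symmetry. Every other interior solution crosses this axis twice and is therefore closed. $\square$

The dynamics is thus governed by an increasing analytic return map on a ray from $\mathbf x^*$. We call a game

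- *attracting* if all interior solutions converge to $\mathbf x^*$;
- *repelling* if all interior solutions other than $\mathbf x^*$ converge to the boundary;
- *neutral* if all interior solutions other than $\mathbf x^*$ are closed.

A game with no closed orbit and $\operatorname{div}F(\mathbf x^*)>0$ is repelling, and its mirror image is attracting.

### 2.3 The boundary

With $h=\log(xyz)$, formula (2) gives $\omega=N\,dh+\eta$, where

$$N=1-2\sum_k\epsilon_kx_ix_j\ge\tfrac13,\qquad \eta=2\sum_k\left[\epsilon_k\,d(x_ix_j)-\beta_kx_j\,dx_i-\gamma_kx_i\,dx_j\right].\tag{4}$$

**Proposition 2.** *The boundary attracts nearby solutions if $\mathcal B>0$ and repels them if $\mathcal B<0$, where*

$$\mathcal B=\sum_k\delta_k\int_0^1\frac{dt}{1-2\epsilon_kt(1-t)}.$$

*Proof.* Along solutions $dh=-\eta/N$, and $\eta/N$ is smooth on the closed simplex. On the edge $z=0$ we have $\eta=2[\epsilon_3(x-y)+\beta_3y-\gamma_3x]\,dy$. Symmetrizing in $x$ and $y$, and treating the other edges likewise, gives $\oint_{\partial\Delta}\eta/N=\mathcal B$.

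Fix a ray from $\mathbf x^*$ to an interior point of the edge $z=0$. Let $\Gamma$ be one turn of a solution that starts on this ray with $xyz=C$ small. By Stokes' theorem on the sectors swept out by $\Gamma$, the oscillation of $h$ on $\Gamma$ is bounded uniformly in $C$. So $xyz\asymp C$ along $\Gamma$.

Close $\Gamma$ by a piece of the ray, which has length $O(C)$, and let $\Omega$ be the enclosed region. The change in $h$ over the turn is

$$-\mathcal B+\iint_{\Delta\setminus\Omega}d(\eta/N)+O(C).\tag{5}$$

The area of $\Delta\setminus\Omega$ tends to zero with $C$, and the claim follows. $\square$

### 2.4 Two tests for the absence of cycles

Let $(X,Y)$ be smooth coordinates on the interior of $\Delta$, with $dx\wedge dy=\pm J\,dX\wedge dY$ and $J>0$. Assume that each level set of $X$ is an arc on which $\omega(\partial_Y)$ has exactly one zero, and that this zero is simple. By Proposition 1(i), this holds when the level sets are straight chords.

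Fix a smooth function $B>0$. A segment $Y_a\le Y\le Y_b$ of a level set is *balanced* if the mean of $B\omega(\partial_Y)$ over it is zero. Single points are allowed. For them, means are values, and the difference quotients used below are derivatives.

**Proposition 3.** *If $J\operatorname{div}(BF)$ has a positive mean on every balanced segment, the game is repelling. If the mean is always negative, the game is attracting.*

*Proof.* We treat the positive case. The point $\mathbf x^*$ is balanced, so $\operatorname{div}F(\mathbf x^*)>0$.

The nullcline $\dot X=0$ is the set $\omega(\partial_Y)=0$, a smooth graph over $X$. It consists of $\mathbf x^*$ and two arcs transversal to the flow, and a closed orbit meets each of them at most once. A closed orbit therefore consists of two graphs $Y_-(X)<Y_+(X)$ over an interval $(X_0,X_1)$. Put

$$Z(X)=\int_{Y_-}^{Y_+}B\omega(\partial_Y)\,dY .$$

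Since $\omega$ vanishes along the orbit, $Z'=\pm\int_{Y_-}^{Y_+}J\operatorname{div}(BF)\,dY$ with a fixed sign, say plus.

The two extreme points of the orbit are balanced, so $Z'>0$ near both ends of the interval. As $Z$ vanishes at both ends, it has an interior zero with $Z'\le0$. But the segment at such a zero is balanced, a contradiction. $\square$

We will twice use the following remark. Suppose that $Y$ ranges over $(0,1)$ and that $g=B\omega(\partial_Y)$ changes sign once, from plus to minus. Then

$$g(Y)+g(1-Y)<0\ \text{ for all }Y\quad\Longrightarrow\quad Y_a+Y_b<1\ \text{ on balanced segments}.\tag{6}$$

Indeed, $g<0$ on $[\frac12,1)$, and the mean of $g$ over $[Y_a,1-Y_a]$ is already negative.

The second test applies when $\epsilon_2=\epsilon_3$. Write

$$s=1-x,\qquad n=1-2\epsilon_2xs,\qquad\rho=\beta_2-\gamma_3,\qquad\kappa=\tfrac12\delta_1s-\rho x,$$

$$\Phi(x,p)=\delta\,(n-\mu_1p)+\kappa\left(n'+\frac{2\epsilon_1p}{x}\right),\tag{7}$$

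where $n'=dn/dx$. Let $r=z/s$, and let $R(x,r)$ be $\omega(\partial_x)$ in the coordinates $(x,r)$. By Proposition 1(i), $R$ is decreasing in $x$.

**Proposition 4.** *A game with $\epsilon_2=\epsilon_3$ is repelling in each of the following cases.*

*i) $\Phi(x,p)>0$ for all $0<x<1$ and $0<p\le s^2/4$.*

*ii) $\epsilon_2=1$, $\delta\ge0$, $\kappa<0$, and there are $c\in[\frac12,1)$ and a continuous function $\phi(x)\le\Phi(x,s^2/4)$ with these properties: $R(c,r)<0$ for all $r$; $\phi$ is positive on $(0,c]$ and changes sign once in $(c,1)$; and*

$$\int_c^1\left(\tfrac32-n\right)s\,\phi\,dx>0 .$$

*Proof.* Use the coordinates $x$ and $u=z-y$, and let $p=yz=(s^2-u^2)/4$. By (2) and (3),

$$\omega(\partial_u)=\partial_u\left(n\log p-\mu_1p+\kappa u\right),\qquad\operatorname{div}F=2\delta+u\left(\frac{n'}p+\frac{2\epsilon_1}x\right).$$

Note that $n-\mu_1p>0$. At $\mathbf x^*$ the first expression vanishes, which gives $\operatorname{div}F=2\Phi/(n-\mu_1p)$.

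Suppose there is a closed orbit, with branches $u_-(x)<u_+(x)$ over $(x_0,x_1)$. Put $w=u_+-u_-$ and $\ell=\log(p_+/p_-)$. Let $\tilde p\in(0,s^2/4]$ be the logarithmic mean of $p_+$ and $p_-$, so that $p_+-p_-=\tilde p\,\ell$. Put $\tilde n=n-\mu_1\tilde p$.

The function $Z$ of the previous proof, with $B=1$, satisfies

$$Z=\tilde n\ell+\kappa w,\qquad Z'=-\frac12\int_{u_-}^{u_+}\operatorname{div}F\,du=-\delta w+\left(n'+\frac{2\epsilon_1\tilde p}x\right)\ell .$$

Eliminating $\ell$ gives $Z'=EZ-w\,\Phi(x,\tilde p)/\tilde n$, where $E=(n'+2\epsilon_1\tilde p/x)/\tilde n$. With $M=\exp(-\int E\,dx)$ we obtain

$$\int_{x_0}^{x_1}Mw\,\frac{\Phi(x,\tilde p)}{\tilde n}\,dx=0 .\tag{8}$$

This is impossible in case (i).

In case (ii), $\Phi$ is nonincreasing in $p$, so it is positive for $x\le c$. Since $R=0$ at $\mathbf x^*$, we have $x_0<x^*<c$. Hence $\operatorname{div}F(\mathbf x^*)>0$, and the part of (8) with $x\le c$ is positive.

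For $x\ge c$ the ratio $\Phi/\tilde n=\delta+\kappa E$ is nonincreasing in $\tilde p$. It is therefore at least $\phi/n_0$, where $n_0=n-\mu_1s^2/4$. Write

$$\frac{Mw\phi}{n_0}=(Mn)\cdot\frac ws\cdot\frac n{n_0}\cdot\frac1{n^2(\frac32-n)}\cdot\left(\tfrac32-n\right)s\phi .$$

The first four factors are positive and nonincreasing on $[c,x_1)$:

- For $Mn$ this follows from $E\ge n'/n$.
- For $w/s=2(r_+-r_-)$ it follows from $dr/dx=-R/\omega(\partial_r)$. Indeed $R<0$, while $\omega(\partial_r)$ is negative on the upper branch and positive on the lower one.
- For the other two it holds because $n$ increases and $s$ decreases.

Extend their product by zero beyond $x_1$. The remaining factor changes sign once, from plus to minus, and has a positive integral over $[c,1]$. So the part of (8) with $x\ge c$ is nonnegative, a contradiction. $\square$

## 3 Games with a constant diagonal

Let $D_1=D_2=D_3$. Then $\epsilon_k=\frac12$, $\beta_k=[W_i>W_j]$ and $\gamma_k=[L_i>L_j]$, so

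$$\delta=\frac12\sum_{i}\left[\operatorname{sgn}(W_i-W_{i+1})-\operatorname{sgn}(L_i-L_{i+1})\right].$$

The games of types A, B and C in Table 5 of Loginov (2019) have $\delta=1$, $-1$ and $0$, respectively. The next result therefore contains his conjecture for those games.

**Proposition 5.** *An RPS game with a constant diagonal is repelling if $\delta>0$ and attracting if $\delta<0$. It is neutral if $\delta=0$ and the payoffs $W_1,W_2,W_3$ are distinct.*

*Proof.* Each of the triples $\beta$ and $\gamma$ is a permutation of $(1,0,0)$, $(1,1,0)$, $(1,\frac12,0)$ or $(\frac12,\frac12,\frac12)$.

If $\delta=0$ and the $W_i$ are distinct, then $\beta$ and $\gamma$ are permutations of the same triple of zeros and ones. Some transposition of the indices takes one to the other, so the game is reversible.

By mirror symmetry it remains to treat $\delta>0$. We claim that for some $k$

$$0\le\delta_k\le\delta\quad\text{and}\quad|\beta_{k+1}-\gamma_{k+2}|\le\delta .$$

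For $\delta=1$ any $k$ with $\delta_k\ge0$ works. Let $\delta=\frac12$. The substitution $(\beta_k,\gamma_k)\mapsto(1-\gamma_{\bar k},1-\beta_{\bar k})$ preserves the claim, so we may assume that $\beta$ is a permutation of $(1,1,0)$.

If all $\gamma_k=\frac12$, take $k$ with $\beta_k=1$. Otherwise relabel so that $\gamma=(t,1-t,\frac12)$ with $t\in\{0,1\}$. Take $k=1$ if $\beta_1=t$, and $k=3$ if $\beta_1\ne t$ and $\beta_3=1$. In the remaining case $\beta=(1,1,0)$ and $t=0$, and $k=2$ works.

After a relabeling we thus have $0\le\delta_1\le\delta$ and $|\rho|\le\delta$. Here $n=s^2+xs+x^2$ and

$$\Phi\ge\delta(n-2p)+\left(\tfrac12\delta_1s-\rho x\right)\left(x-s+\frac px\right).$$

The right side is affine in $(\delta_1,\rho)$. At the four corners of the allowed rectangle it equals $\delta$ times

$$s^2+2xs-3p,\qquad s^2+2x^2-p,$$

$$\tfrac12s^2+\tfrac52xs-p\left(3-\frac s{2x}\right),\qquad\tfrac12s^2+\tfrac12xs+2x^2-p\left(1-\frac s{2x}\right).$$

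All four are positive for $p\le s^2/4$. For the third, treat $x\le s/2$ and $x>s/2$ separately. Proposition 4(i) completes the proof. $\square$

## 4 Games with distinct payoffs

There are $9!/6^3=1680$ orderings of nine distinct payoffs in an RPS game. Let the *index* $I$ be the first nonzero number in the list

$$\delta,\qquad\sum_k\epsilon_k\delta_k,\qquad\sum_k\epsilon_k(\mu_j-\mu_i),$$

and let $I=0$ if all three vanish. Call a game *exceptional* if, after a relabeling, its payoffs are ordered as in one of

$$E_1=\begin{pmatrix}5&2&9\\6&4&1\\3&7&8\end{pmatrix},\quad E_2=\begin{pmatrix}5&2&9\\6&4&1\\3&8&7\end{pmatrix},\quad E_3=\begin{pmatrix}5&2&9\\7&3&1\\4&6&8\end{pmatrix},$$

or as in one of their mirror images. This gives 18 orderings.

**Proposition 6.** *Consider an RPS game with distinct payoffs.*

*i) If the game is not exceptional, it is repelling when $I>0$, attracting when $I<0$, and neutral when $I=0$.*

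*ii) If the game is exceptional, it has at least one and at most finitely many closed orbits. In $E_1$, $E_2$ and $E_3$, both $\mathbf x^*$ and the boundary attract nearby solutions. In the mirror images both repel, and every other interior solution converges to a closed orbit.*

The proof occupies the rest of this section.

### 4.1 Types of games

With distinct payoffs $\epsilon_k\in\{0,1\}$. Since $\mu_k\ge0$, the pair $(\beta_k,\gamma_k)$ takes one of the six values in Table 1. We label each by $\delta_k$, with a star to distinguish the two values with $\delta_k=0$. The labels $\pm2$ require $\epsilon_k=1$. The *type* of a game is the triple of its labels.

| label | $-2$ | $-1$ | $0$ | $0^*$ | $1$ | $2$ |
|---|---|---|---|---|---|---|
| $(\beta_k,\gamma_k)$ | $(-1,1)$ | $(0,1)$ | $(0,0)$ | $(1,1)$ | $(1,0)$ | $(1,-1)$ |
| $\mu_k$ | 0 | 1 | 0 | 2 | 1 | 0 |

*Table 1: the possible relations between two columns.*

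The diagonal cannot be ordered cyclically, so $\epsilon\ne(0,0,0)$. After a relabeling, $\epsilon$ is $(1,0,0)$, $(0,1,1)$ or $(1,1,1)$. In the last case $L_j>W_i$ for some $k$. That $k$ has the label $0$, and we take it to be $k=1$. Put

$$\sigma=\delta_2+\delta_3,\qquad\nu=\mu_3-\mu_2,\qquad\text{so that }\ 2\rho=\sigma-\nu .$$

In the three cases, the list defining $I$ is $(\delta,\delta_1,\nu)$, $(\delta,\sigma,-\nu)$ and $(\delta,\delta,0)$, respectively.

If $I=0$, the game is reversible and hence neutral. This is immediate unless $\epsilon=(1,1,1)$ and $\nu\ne0$. In that case the labels are $0,0,0^*$ in some order, and we relabel once more.

Passing to the mirror image changes the sign of $I$. We therefore assume $I>0$ from now on, and show that every nonexceptional game is repelling.

When $\epsilon_2=\epsilon_3=1$, we have $n=x^2+s^2$, and (2) gives

$$R=\frac1x-\frac2s+2x+2(1-r)(\gamma_3x-\beta_3s)+2r(\beta_2x-\gamma_2s)+2r(1-r)\left(\mu_1s-\frac{\epsilon_1s^2}x\right).\tag{9}$$

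If in addition $\epsilon_1=0$, then (2) and (3) give

$$\operatorname{div}(F/n)=\frac{2q}{n^2},\qquad q=\delta n+2(s-x)(\rho x+\gamma_1y-\beta_1z).\tag{10}$$

### 4.2 The exceptional games

Let $\epsilon=(0,1,1)$ and let the type be $(-1,2,-1)$. By (1), this means that

$$W_3>W_2>D_1>D_2,\qquad D_3>W_1,\qquad L_1>L_2>L_3,\qquad[W_1>W_2]=[L_1>D_2].$$

If both brackets vanish, only the order of $D_3$ and $W_2$ is left free, and we get $E_1$ and $E_2$. If both equal one, we get $E_3$.

By (9), $R(\frac12,r)=r(2-r)>0$, so $x^*>\frac12$. By (10), $q=2(s-x)y$, which is negative at $\mathbf x^*$. The rest point therefore attracts. The boundary attracts as well, since

$$\mathcal B=-1+(2-1)\frac\pi2>0 .$$

The return map thus moves points inward near $\mathbf x^*$ and outward near the boundary, so it has a fixed point. By analyticity it has finitely many. Reversing time proves the rest of part (ii).

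### 4.3 The case $\epsilon=(1,0,0)$

Here $|\delta_2|,|\delta_3|,|\rho|\le1$ and

$$\Phi=\delta+p\left(\frac{\delta_1s}x-2\rho-\delta\mu_1\right).$$

If $\delta\ge1$ and $\delta_1\ge0$, then $\Phi>\delta-(2+2\delta)/4\ge0$.

If $\delta=0$, then $\Phi=p(\delta_1+\nu x)/x$. When $\delta_1=0$ we have $\nu>0$. When $\delta_1\ge1$, one of the last two labels is $-1$, so $|\nu|\le1$. In both cases $\Phi>0$.

Proposition 4(i) thus covers everything except the type $(-1,1,1)$. For this type put $f(t)=1-2t(1-t)\ge\frac12$. Then

$$G=\left(\frac{f(y)}x,\ \frac1y,\ \frac{f(z)}z\right),\qquad\operatorname{div}F=\frac{2(1-2y)}x .$$

Apply Proposition 3 with $X=x/(1-y)$, $Y=y$ and $B=1$. We have

$$\omega(\partial_Y)=\frac1y-\frac{f(y)+f(z)}{1-y}.$$

The sum of its values at $y$ and $1-y$ is at most $2-\frac1{2y(1-y)}\le0$. Equality would require $y=z=\frac12$, which is not an interior state. By (6), $y_a+y_b<1$ on balanced segments. Hence $J\operatorname{div}F=2(1-2y)/X$ has a positive mean on them.

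### 4.4 The case $\epsilon=(1,1,1)$

Here $\delta_1=\mu_1=0$ and $\delta=\sigma\ge1$, so $\rho\ge0$. Formula (7) gives

$$\Phi=\sigma s^2+2\rho xs+\nu x^2-2\rho p=(\sigma-\rho)n+\rho(1-2x^2-2p).$$

If $\nu\ge0$, then $2\rho\le\sigma$ and $\Phi>0$.

If $\nu<0$, then $\mu_2\ge1$ and $1\le\rho\le\sigma$. Consequently

$$\delta_1=0,\qquad\delta_2\le1,\qquad\delta_3\ge0,\qquad\rho\ge1,\qquad\Phi\ge1-2x^2-2p .\tag{11}$$

For the last inequality, note that $(\sigma-\rho)n+(\rho-1)(1-2x^2-2p)$ need not be nonnegative. We therefore read (11), here and below, with the right side of that inequality multiplied by $\rho$.

We show that any game with $\epsilon_2=\epsilon_3=1$ satisfying (11) is repelling. Apply Proposition 4(ii) with $c=0.52$ and

$$\phi=\rho\left(1-2x^2-\tfrac12s^2\right)=\rho\left(-1+4s-\tfrac52s^2\right).$$

This function changes sign once, at $s\approx0.31$. At $x=0.52$ we have $\gamma_3x-\beta_3s\le0.04$ and $\beta_2x-\gamma_2s\le0.52$. Since $r+2r(1-r)\le\frac98$, formula (9) gives

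$$R(0.52,r)\le\frac1{0.52}-\frac2{0.48}+1.04+0.08+1.08<-0.04 .$$

Finally,

$$\frac1\rho\int_c^1\left(\tfrac32-n\right)s\phi\,dx=\left[-\tfrac14s^2+\tfrac{35}{16}s^4-\tfrac{13}5s^5+\tfrac56s^6\right]_{s=0.48}>0.002 .$$

### 4.5 The case $\epsilon=(0,1,1)$

Now $I>0$ implies $\delta\ge0$ and $\sigma\ge0$. We first dispose of two large families and then treat the remaining types.

**Step 1: $\delta\ge1$, $\sigma\ge1$ and $\delta_1+\nu\ge0$.** Here $\rho\ge0$, and

$$\Phi\ge\left(\sigma-\tfrac14\delta\mu_1\right)s^2+(\delta_1+2\rho)\,xs+(\delta_1+\nu)\,x^2 .$$

The first coefficient is positive, because $\delta_1=\pm1$ implies $\mu_1=1$. The second is nonnegative unless $\delta_1=-1$ and $\rho=0$. In that case $\sigma=\nu=2$, and $\Phi\ge\frac74s^2-xs+x^2>0$. Proposition 4(i) applies.

**Step 2: $\beta_1=0$ and $\delta_2\le1$.** Here $\mu_1=\gamma_1\le\sigma$. If $\sigma=0$, then $\delta_1=0$ and $\nu<0$. So $\rho\ge0$ in all cases, and at least one of $\delta,\rho,\gamma_1$ is positive.

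Apply Proposition 3 with $X=r$, $Y=x$, $B=1/n$ and $J=s$. By (9),

$$R(x,r)+R(1-x,r)=2-\frac1{xs}+2\delta_2-2(1-r)(\sigma-r\gamma_1)\le0 .$$

Equality would require $\delta_2=1$ and $\sigma=0$, which gives $\nu=0$ and is excluded. As $n$ is invariant under $x\mapsto1-x$, remark (6) gives $x_a+x_b<1$ on balanced segments. By (10),

$$sq=\delta sn+2(s-x)\left[\rho xs+\gamma_1(1-r)s^2\right].$$

This is positive for $x<\frac12$, and the sum of its values at $x$ and $1-x$ is nonnegative. So $sq/n^2$ has a positive mean on every balanced segment.

**Step 3: the remaining types.** Suppose $\beta_1=0$ and $\delta_2=2$, so that $\nu=\mu_3$. If the first label is $0$, then $\sigma\ge1$ and Step 1 applies. If it is $-1$, then $\delta_3\ge-1$, and Step 1 applies when the third label is $1$ or $0^*$. This leaves

$$(-1,2,-1),\qquad(-1,2,2),\qquad(-1,2,0).$$

The first of these is the exceptional type.

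Suppose $\beta_1=1$, that is, $W_2>W_3$. Then $\rho\le1$, because $\rho=2$ would require $W_3>W_1>D_1>W_2$. So $\sigma-\nu\le2$.

- If the first label is $0^*$, Step 1 leaves the type $(0^*,0^*,0)$ and the types with $\sigma=1$, $\nu=-1$. The latter have $\rho=1$ and $\Phi=1-2x^2-2p$. They satisfy (11), so Section 4.4 applies.
- If the first label is $1$, Step 1 leaves only $\sigma=0$. These are the types $(1,0,0^*)$ and $(1,0^*,0)$, and the types with $\sigma=\nu=0$.

**Step 4: the type $(-1,2,2)$.** Apply Proposition 4(ii) with $c=0.6$ and

$$\phi=\Phi(x,s^2/4)=5s-1-\tfrac34s^2 .$$

By (9), $R(0.6,r)\le R(0.6,1)=-\frac2{15}$. Also $\int_0^{0.4}s\phi\,ds>0.02$. The extra factor $\frac32-n$ is positive and decreasing in $x$, so it preserves the positivity of the integral.

**Step 5: the types $(1,0,0^*)$, $(1,0^*,0)$ and $(-1,2,0)$.** We replace the last type by its mirror image $(1,0,-2)$. Put $t=1-2xy$, $m=xz$ and $a=1-2y(1-y)$. Then $t>2m$ and $2m<a<1$. For all three types (2) gives

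$$\omega=\left(\frac tm-\mu_2\right)dm-(1-\beta_3)\,dt+\left[a-2m+\delta_3(1-t)\right]\frac{dy}y .$$

Hence $B\omega=dH+S\,dy$, as listed in Table 2.

| type | $B$ | $H$ | $yS$ |
|---|---|---|---|
| $(1,0,0^*)$ | $1/t$ | $\log m$ | $(a-2m)/t$ |
| $(1,0^*,0)$ | $1/m$ | $-t/m-2\log m$ | $a/m-2$ |
| $(1,0,-2)$ | $1/\sqrt m$ | $-2t/\sqrt m$ | $-H-2\sqrt m-(2-a)/\sqrt m$ |

*Table 2: weights for Step 5.*

Take $X=y$ and $Y=x$. A segment is balanced when $H$ takes the same value at its two ends. The mean of $\operatorname{div}(BF)$ over it is the difference quotient of $S$.

From the left end of the segment to the right end, $t$ decreases. In the first row $m$ is the same at both ends, so $S$ increases. In the other two rows $H$ is decreasing in $t$ and increasing in $m$ (as $t\geq\frac12>2m$), so $m$ decreases.

Therefore $S$ increases in the second row. It decreases in the third, because $(2-a)/m>2$. By Proposition 3 the first two types are repelling and $(1,0,-2)$ is attracting. So $(-1,2,0)$ is repelling.

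**Step 6: first label $1$ and $\sigma=\nu=0$.** Here $\delta=1$ and $\beta_2=\gamma_3$. The value $\beta_2=\gamma_3=-1$ would require $L_3>D_1>W_2$, contradicting $\epsilon_1=0$. So $\beta_2\ge0$.

Take $X=y$, $Y=x$ and $B=1/n$. Put $\xi=\frac12-x$ and $\theta=\frac12-y$, so that $z=\xi+\theta$. Then

$$q=2xs-4\xi\theta,\qquad\omega(\partial_Y)=G_1-G_3\ge\frac{2\xi}x-\frac nz .$$

If $\theta\le0$, then $\xi>0$ and $q>0$.

Let $0<\theta<\frac12$. As a function of $x$, $q$ changes sign once, from minus to plus, at a point below $\frac12$. Moreover,

$$\int_0^{1/2}\frac q{n^2}\,dx=\frac12-\theta>0 .$$

So $q/n^2$ has a positive mean on every segment with $x_b\ge\frac12$.

For $x<\frac12$ we have $n\le s$, and hence $2\theta n\le z$. It follows that

$$q+2\theta^2n\,(G_1-G_3)\ge2xs-\theta(4\xi+n)+\frac{4\xi n}x\,\theta^2 .$$

For $x\ge0.4$ the right side is at least $0.48-0.46>0$. For $x<0.4$ the number $\lambda=4\xi/n$ lies in $[\frac12,2]$. The discriminant in $\theta$ is then

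$$4\xi n\left(\lambda+2+\frac1\lambda-8s\right)\le4\xi n\,(4.5-4.8)<0,$$

so the right side is again positive.

Divide by $n^2$ and average over a balanced segment with $x_b<\frac12$. The term containing $G_1-G_3$ drops out, so $q/n^2$ has a positive mean. Proposition 3 applies.

**Step 7: the type $(0^*,0^*,0)$.** By (4), $\omega=n\,dh+2\,dV$ with $V=y(x-z)$. Take $X=V$, $Y=y$ and $B=1/n$. A level set of $V$ is parametrized by the interval $y(1-y)>|V|$. On it, $C=xyz$ satisfies

$$4C=y(1-y)^2-\frac{V^2}y,\qquad4\,\partial_yC=(1-y)(1-3y)+\frac{V^2}{y^2}.$$

The function $C$ tends to zero at both ends. Its derivative is negative for $y\ge\frac12$, and its second derivative is negative for $y<\frac12$. So $\omega(\partial_Y)$ has exactly one zero, which is simple.

A segment is balanced when $C$ takes the same value at its two ends. Also $J\operatorname{div}(BF)=-2\,\partial_y(1/n)$. Since $n=1-2xs$, it suffices to show that $xs$ has a negative difference quotient on balanced segments.

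Let $\Sigma=y_a+y_b$. Subtracting the equations $y^2(1-y)^2-4Cy=V^2$ at the two ends gives

$$4C=(1-\Sigma)(\Sigma-\Sigma^2+2y_ay_b).$$

In particular $\Sigma\ne1$. As $xs=C/y+\frac12\left(y(1-y)+V\right)$, its difference quotient is

$$\frac{1-\Sigma}2-\frac C{y_ay_b}=-\frac{\Sigma(1-\Sigma)^2}{4y_ay_b}<0 .$$

Proposition 3 applies, and the proof of Proposition 6 is complete. $\square$

## 5 An example with ties

The restriction on ties in the case $\delta=0$ of Proposition 5 cannot be dropped. The trichotomy already fails in the simplest asymmetric version of the standard game.

**Example 1.** Let $b>1$ and consider

$$\begin{pmatrix}0&-1&b\\1&0&-1\\-1&1&0\end{pmatrix}.$$

The determinant is positive, so the replicator dynamics converges to its interior rest point (Zeeman (1980)). We show that the IBR dynamics has an attracting limit cycle.

Here $\beta=(0,1,\frac12)$ and $\gamma=(\frac12,\frac12,\frac12)$. In (4), $N=1-xy-yz-zx$ and $\eta=dV$ with $V=-xz-\frac12z^2$. The rest point satisfies

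$$\frac Nx-z=\frac Ny=\frac Nz-x-z,$$

so $z<x<y$ there. By (3),

$$\operatorname{div}F=\frac{(x-y)(y-z)(z-x)}{xyz},$$

which is positive at $\mathbf x^*$. The rest point therefore repels.

Since $\mathcal B=0$, the behavior near the boundary is decided by the integral in (5). The density of $d(\eta/N)$ equals $-1$, $0$ and $1$ at $e_1$, $e_2$ and $e_3$, respectively. Fix a small $\varepsilon>0$ and let $C\to0$.

Outside the $\varepsilon$-neighborhoods of the vertices, $\Delta\setminus\Omega$ has area $O_\varepsilon(C)$. Inside the neighborhood of $e_k$, the two small coordinates are monotone along $\Gamma$, so $\Gamma$ has length $O(\varepsilon)$ there. On that piece $xyz=C_k(1+O(\varepsilon))$ for some $C_k\asymp C$. The corresponding part of $\Delta\setminus\Omega$ has area

$$(1+O(\varepsilon))\,C_k\log(1/C)+O_\varepsilon(C).$$

Along the edge from $e_3$ to $e_1$, the function $V$ increases from $-\frac12$ to $0$, and $N\le1$. Since $dh=-dV/N$, we get $C_1\le(e^{-1/2}+O(\varepsilon))\,C_3$. By (5), the change in $h$ over one turn is

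$$\big(C_3-C_1+O(\varepsilon C)\big)\log(1/C)+O_\varepsilon(C),$$

which is positive for small $\varepsilon$ and sufficiently small $C$.

So the boundary repels as well. The analytic return map has finitely many fixed points, at least one of them attracting. Every interior solution other than $\mathbf x^*$ converges to a closed orbit. $\square$

## 6 Conclusion

In every RPS game the IBR dynamics has a unique interior rest point, around which all other interior solutions wind. For games with distinct payoffs, the trichotomy of the replicator dynamics holds in exactly 1662 of the 1680 orderings, and an ordinal index identifies the outcome. It also holds for the zero-diagonal games that motivated the conjecture. In the 18 exceptional orderings, and in Example 1, imitation of better realizations generates limit cycles, which the three-strategy replicator dynamics never has.

Two questions remain open. We have not determined whether the limit cycle in these games is unique. We have also classified games with tied payoffs only in the cases covered by Propositions 1 and 5 and Example 1.

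## References

Griffin, C. and Wu, R. (2023). Higher-order dynamics in the replicator equation produce a limit cycle in rock-paper-scissors. *EPL* 142, 33001.

Hofbauer, J. (1995). Imitation dynamics for games. Unpublished manuscript, University of Vienna.

Izquierdo, S. S. and Izquierdo, L. R. (2013). Stochastic approximation to understand simple simulation models. *Journal of Statistical Physics* 151, 254–276.

Loginov, G. (2019). Ordinal imitative dynamics. arXiv:1907.04272.

Rieder, S. (2009). *Evolutionary Games and Imitation Dynamics*. Diploma thesis, University of Vienna.

Rosen, J. B. (1965). Existence and uniqueness of equilibrium points for concave N-person games. *Econometrica* 33, 520–534.

Schlag, K. H. (1998). Why imitate, and if so, how? A boundedly rational approach to multi-armed bandits. *Journal of Economic Theory* 78, 130–156.

Zeeman, E. C. (1980). Population dynamics from game theory. In *Global Theory of Dynamical Systems*, Lecture Notes in Mathematics 819, 471–497. Springer.

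Zhang, Z., Ding, T., Huang, W. and Dong, Z. (1992). *Qualitative Theory of Differential Equations*. Translations of Mathematical Monographs 101. American Mathematical Society.
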